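# The φ-transform theorem for mixed-norm Triebel–Lizorkin spaces without maximal inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the φ-transform theorem of Georgiadis, Johnsen and Nielsen for the spaces $\dot F^s_{\vec p,q}(\mathbb R^n)$, in the full range $s\in\mathbb R$, $0<p_j<\infty$, $0<q\le\infty$. Earlier proofs rest on the mixed-norm Fefferman–Stein inequality. We use no maximal theorem, not even the scalar one, and no covering lemma or interpolation. The main step is an elementary lemma about finitely many intervals on a line.

## 1. The theorem

Fix $s\in\mathbb R$, $\vec p=(p_1,\dots,p_n)\in(0,\infty)^n$ and $0<q\le\infty$. The mixed quasi-norm $\|g\|_{\vec p}$ is obtained by taking the $L_{p_1}$ quasi-norm in $x_1$, then the $L_{p_2}$ quasi-norm in $x_2$, and so on. For a countable family of functions put
$$\|(g_i)_i\|=\big\|\,\|(g_i(\cdot))_i\|_{\ell_q}\big\|_{\vec p}.$$

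We write $\hat g(\xi)=\int e^{-ix\cdot\xi}g(x)\,dx$, and $\langle f,u\rangle$ for the pairing that extends $\int f\bar u$. Let $\mathcal Z$ be the space of Schwartz functions all of whose moments vanish. Its dual $\mathcal Z'$ is the space $\mathcal S'/\mathcal P$ of tempered distributions modulo polynomials.

A function $\varphi\in\mathcal S$ is *admissible* if
$$\operatorname{supp}\hat\varphi\subset\{K_0\le|\xi|\le K^0\},\qquad |\hat\varphi(\xi)|\ge c>0\ \text{ for }K_1\le|\xi|\le K^1,$$
where $0<K_0<K_1<1<K^1<K^0<\pi$ and $2K_1<K^1$. For $\nu\in\mathbb Z$, $k\in\mathbb Z^n$ and any $\varphi\in\mathcal S$, put
$$Q_{\nu k}=2^{-\nu}(k+[0,1)^n),\qquad \varphi_\nu(x)=2^{\nu n}\varphi(2^\nu x),\qquad \varphi_{\nu k}(x)=2^{\nu n/2}\varphi(2^\nu x-k).$$

Fix an admissible $\rho$. The space $\dot F=\dot F^s_{\vec p,q}\subset\mathcal Z'$ and the sequence space $\dot f=\dot f^s_{\vec p,q}$ are defined by the finiteness of
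$$\|f\|_{\dot F}=\|(2^{\nu s}\rho_\nu*f)_\nu\|,\qquad \|a\|_{\dot f}=\|(2^{\nu(s+n/2)}a_{\nu k}\mathbf 1_{Q_{\nu k}})_{\nu,k}\|.$$
The analysis and synthesis operators are given by
$$(S_\varphi f)_{\nu k}=\langle f,\varphi_{\nu k}\rangle,\qquad \langle T_\psi a,u\rangle=\sum_{\nu,k}a_{\nu k}\langle\psi_{\nu k},u\rangle\quad(u\in\mathcal Z).\tag{1}$$

**Theorem** ([GJN, Theorems 1.1 and 5.1]). *Let $\rho,\varphi,\psi$ be admissible.*

(a) *$S_\varphi:\dot F\to\dot f$ is bounded.*

(b) *For $a\in\dot f$, the series in (1) converges absolutely and defines an element $T_\psi a\in\mathcal Z'$. The operator $T_\psi:\dot f\to\dot F$ is bounded.*

(c) *If*
$$\sum_{\nu\in\mathbb Z}\overline{\hat\varphi(2^{-\nu}\xi)}\,\hat\psi(2^{-\nu}\xi)=1\qquad(\xi\ne0),\tag{2}$$
*then $T_\psi S_\varphi f=f$ for all $f\in\dot F$, and indeed for all $f\in\mathcal Z'$.*

(d) *We have $\|f\|_{\dot F}\approx\|S_\varphi f\|_{\dot f}$, and $S_\varphi(\dot F)$ is complemented in $\dot f$. Up to equivalence of quasi-norms, $\dot F$ does not depend on $\rho$.*

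The first assertion in (b) says exactly that $T_\psi a$ exists as the Pettis integral used in [GJN]. In particular, $\sum a_{\nu k}\psi_{\nu k}$ converges to $T_\psi a$ in $\mathcal Z'$ in any order.

## 2. Earlier proofs and what is new

For $p_1=\dots=p_n$ the theorem is due to Frazier and Jawerth [FJ2], following their work on Besov spaces [FJ1]. The mixed-norm case is due to Georgiadis, Johnsen and Nielsen [GJN]. There are anisotropic [CGN] and Herz-type [D] versions.

All proofs of the mixed-norm theorem known to me bound the relevant quantities by maximal functions. They then invoke a vector-valued inequality such as
$$\big\|\big((M_n\cdots M_1|g_\nu|^t)^{1/t}\big)_\nu\big\|\le C\|(g_\nu)_\nu\|,\qquad 0<t<\min(p_1,\dots,p_n,q),\tag{3}$$
where $M_j$ is the Hardy–Littlewood operator in $x_j$. This comes from Bagby's extension [B] of the Fefferman–Stein theorem [FS], and it carries the real-variable difficulty. The proof in [FS] already uses the scalar maximal theorem, a Calderón–Zygmund decomposition, interpolation, a weighted inequality and duality. The theory of lattice maximal operators [GMT, HL] gives other routes to (3).

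The axiomatic approaches do not remove this dependence. In [HN] a vector-valued maximal inequality is an axiom. In [LSUYY] Peetre's maximal function is built into the definition of the spaces, so identifying them with the usual spaces is a separate step.

**The new contribution** is a proof of the whole theorem that does not pass through (3). The only real-variable input is that doubling all the boxes $R_i$ increases $\|(c_i\mathbf 1_{R_i})_i\|$ by at most a constant factor. This fact is a known consequence of (3). We prove it directly, by one argument for all exponents (Lemma 1 and Proposition 2). I have not found this argument in the literature.

| Step | In [GJN] | Here |
|---|---|---|
| Norm inequality | (3), quoted | Lemma 1 and Proposition 2, proved |
| Analysis | Peetre's inequality, quoted, then a second step to change $\rho$ | The mean value theorem, for any $\rho$ |
| Synthesis | A pointwise bound by $M_n\cdots M_1$, truncation, and a Fatou property | The same estimate as for analysis (Corollary 3) |
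| Convergence and reconstruction | Convolution estimates, Banach–Steinhaus, a sampling lemma, and polynomial corrections | One Fourier series (Lemma 5) |

Several ideas are borrowed. Lemma 1 is a good-$\lambda$ argument in the sense of Burkholder and Gundy [BG]. Alternating Fubini's theorem with a change of exponent is familiar from vector-valued singular integrals [BCP]. Proposition 2 is a relative of change of aperture in tent spaces [CMS]. Lemma 4 uses the absorption argument of Plancherel–Pólya and Peetre [P], with infima over small cubes as in [FJ2]. Lemma 5 is the standard Fourier series computation of [FJ1], applied to the test function.

No result from these papers is assumed below. We use only basic integration theory and Fourier analysis.

## 3. Dilating boxes

Put $\theta=\min(1,q,p_1,\dots,p_n)$. The inequality $|a+b|^\theta\le|a|^\theta+|b|^\theta$ and Minkowski's inequality for the exponents $q/\theta$ and $p_j/\theta$ give
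$$\Big\|\Big(\sum_m |g_i^m|\Big)_i\Big\|^\theta\le\sum_m\|(g_i^m)_i\|^\theta.\tag{4}$$
The same holds if only the first few variables are integrated.

A *box* is a product of bounded intervals of positive length. For an interval or box $R$, let $\kappa R$ be its dilate by the factor $\kappa$ about its centre.

A *submeasure* on a finite set $A$ is a monotone, subadditive function $\Phi:2^A\to[0,\infty)$ with $\Phi(\emptyset)=0$.

**Lemma 1.** *Let $\Phi$ be a submeasure on a finite set $A$, and let $I_i$, $i\in A$, be bounded intervals of positive length. For $E\subset A$ and $t\in\mathbb R$ put*
$$F_E(t)=\Phi\{i\in E:t\in I_i\},\qquad G_E(t)=\Phi\{i\in E:t\in 2I_i\}.$$
*Suppose that, for some $0<r\le\infty$ and $B>0$, we have $\|G_E\|_r\le B\|F_E\|_r$ for all $E$. Then for every $0<p<\infty$ we have $\|G_E\|_p\le C\|F_E\|_p$ for all $E$, where $C$ depends only on $p,r,B$.*

*Proof.* We start with an observation.

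> $(*)$ If every $I_i$ with $i\in E$ contains a point $t_i$ where $F_A(t_i)\le\lambda$, then $F_E\le2\lambda$ everywhere.

Indeed, given $t$, choose among the points $t_i$ the nearest one $t_-\le t$ and the nearest one $t_+\ge t$. An interval that contains $t$ and some $t_i$ contains $t_-$ or $t_+$. Hence $F_E(t)\le F_A(t_-)+F_A(t_+)\le2\lambda$, where a term is omitted if its point does not exist. The same observation applies to the intervals $2I_i$ and the functions $G_E$.

The hypothesis passes to subfamilies, so it suffices to compare $F=F_A$ and $G=G_A$. Choose $\varepsilon>0$ so that $2B\varepsilon<1$ and $(2B\varepsilon)^r\le\frac12 3^{-p}$, reading $(2B\varepsilon)^\infty$ as $0$. For $\lambda>0$ let
$$U=\{G>\lambda\},\qquad V=\{F>\varepsilon\lambda\}.$$
Cover $A$ by three sets.

- Let $E_1=\{i:2I_i\not\subset U\}$. By $(*)$, $G_{E_1}\le2\lambda$.
- Let $E_2=\{i:I_i\subset V\}$. Each such $I_i$ lies in one of the finitely many component intervals $J$ of $V$, and then $2I_i\subset2J$. So $G_{E_2}$ vanishes off a set of measure at most $2|V|$.
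- Let $E_3=A\setminus(E_1\cup E_2)$. For $i\in E_3$ we have $I_i\subset U$ and $I_i\not\subset V$. By $(*)$, $F_{E_3}\le2\varepsilon\lambda\mathbf 1_U$.

The hypothesis and Chebyshev's inequality give $|\{G_{E_3}>\lambda\}|\le(2B\varepsilon)^r|U|$. This also holds for $r=\infty$, since then $\|G_{E_3}\|_\infty<\lambda$. As $G\le G_{E_1}+G_{E_2}+G_{E_3}$, we obtain
$$|\{G>3\lambda\}|\le2\,|\{F>\varepsilon\lambda\}|+\tfrac12 3^{-p}\,|\{G>\lambda\}|.$$
Integration against $p\lambda^{p-1}d\lambda$ yields
$$3^{-p}\|G\|_p^p\le2\varepsilon^{-p}\|F\|_p^p+\tfrac12 3^{-p}\|G\|_p^p.$$
Since $G$ is bounded and has bounded support, the last term can be absorbed. ∎

**Proposition 2.** *There is $D=D(\vec p,q)\ge0$ such that, for every countable family of boxes $R_i$, all scalars $c_i$ and all $\kappa\ge2$,*
$$\|(c_i\mathbf 1_{\kappa R_i})_i\|\le\kappa^D\,\|(c_i\mathbf 1_{R_i})_i\|.$$

*Proof.* By monotone convergence we may assume that the index set $A$ is finite. It suffices to show, for each $d\in\{1,\dots,n\}$, that doubling the $d$-th side of every box costs at most a constant factor. We can then repeat this $\lceil\log_2\kappa\rceil$ times in each coordinate.

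Write $t=x_d$ and $c_i\mathbf 1_{R_i}(x)=b_i\mathbf 1_{I_i}(t)$, where $I_i$ is the $d$-th side of $R_i$ and $b_i$ depends on the other variables. For $E\subset A$ define
$$\Psi_0(E)=\|(b_i)_{i\in E}\|_{\ell_q},\qquad \Psi_j(E)=\|\Psi_{j-1}(E)\|_{L_{p_j}(dx_j)}\quad(1\le j<d).$$
For each fixed value of the variables not yet integrated, $\Psi_j^\theta$ is a submeasure by (4). We claim that for $0\le j<d$, all $0<p<\infty$ and all $E\subset A$,
$$\big\|\Psi_j\{i\in E:t\in2I_i\}\big\|_{L_p(dt)}\le C\,\big\|\Psi_j\{i\in E:t\in I_i\}\big\|_{L_p(dt)},\tag{5}$$
with $C$ depending only on $p,\vec p,q$.

We use induction on $j$. By Lemma 1, applied to $\Phi=\Psi_j^\theta$ with the exponents divided by $\theta$, it suffices at each stage to verify (5) for a single $p\in(0,\infty]$.

For $j=0$ take $p=q$. If $q<\infty$, the $q$-th powers of the two norms are $\sum_{i\in E}|b_i|^q|2I_i|$ and $\sum_{i\in E}|b_i|^q|I_i|$. If $q=\infty$, both norms equal $\Psi_0(E)$.

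For $j\ge1$ take $p=p_j$. Raise (5) for $j-1$, with this $p$, to the power $p_j$ and integrate in $x_j$. By Fubini's theorem the result is (5) for $j$. This proves the claim.

Finally, use (5) with $j=d-1$, $p=p_d$ and $E=A$, and take the remaining quasi-norms in $x_{d+1},\dots,x_n$. ∎

Fix from now on a number $N>D+n/\theta$. For $0<\delta\le1$ and a function $g$ define
$$R_{\nu km}=2^{-\nu}\big(k+\delta m+[0,\delta)^n\big),\qquad [g]^\delta_{\nu k}=\sum_{m\in\mathbb Z^n}(1+|m|)^{-N}\inf_{R_{\nu km}}|g|.$$
The following estimate will bound both operators.

**Corollary 3.** *For all measurable functions $g_\nu$, $\nu\in\mathbb Z$,*
$$\big\|\big([g_\nu]^\delta_{\nu k}\mathbf 1_{Q_{\nu k}}\big)_{\nu,k}\big\|\le C_\delta\,\|(g_\nu)_\nu\|.$$

*Proof.* Fix $m$ and put $c_{\nu k}=\inf_{R_{\nu km}}|g_\nu|$. We have $Q_{\nu k}\subset\kappa R_{\nu km}$ with $\kappa=4(1+|m|)/\delta$. For each $\nu$ the cubes $R_{\nu km}$, $k\in\mathbb Z^n$, are disjoint. Hence Proposition 2 gives
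$$\|(c_{\nu k}\mathbf 1_{Q_{\nu k}})_{\nu,k}\|\le\kappa^D\|(c_{\nu k}\mathbf 1_{R_{\nu km}})_{\nu,k}\|\le\kappa^D\|(g_\nu)_\nu\|.$$
Now sum over $m$, using (4) and $\sum_m(1+|m|)^{(D-N)\theta}<\infty$. ∎

## 4. Two facts from Fourier analysis

**Lemma 4.** *Given $L>0$ and $M\ge0$, there are $\delta\in(0,1]$ and $C$ with the following property. If $g\in\mathcal S'$, $\operatorname{supp}\hat g\subset\{|\xi|\le L\}$ and $\|g\|_{\vec p}<\infty$, then*
$$\sup_y\frac{|g(y)|}{(1+|y|)^M}\le C\sup_{m\in\mathbb Z^n}\frac{\inf_{P_m}|g|}{(1+|m|)^M},\qquad P_m=\delta m+[0,\delta)^n.\tag{6}$$

*Proof.* Fix $\chi\in\mathcal S$ with $\hat\chi=1$ near $\{|\xi|\le L\}$. Then $g=\chi*g$, so $g$ is smooth and of polynomial growth.

Call the left side of (6) $\Gamma$, and suppose first that it is finite. From $\nabla g=(\nabla\chi)*g$ we get $|\nabla g(y)|\le C_1\Gamma(1+|y|)^M$. By the mean value theorem,
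$$|g(y)|\le\inf_{P_m}|g|+C_2\,\delta\,\Gamma\,(1+|y|)^M\qquad(y\in P_m),$$
where $C_2$ depends only on $n,L,M$. Choose $\delta$ with $C_2\delta\le\frac12$. Divide by $(1+|y|)^M$, use $1+|m|\le C_\delta(1+|y|)$ on $P_m$, and take the supremum. Absorbing $\Gamma/2$ gives (6).

To see that $\Gamma$ is always finite, we show that $g$ is bounded. By polynomial growth there is one exponent $M'$ for which the left side of (6) is finite for every translate $g(x+\cdot)$. So (6) holds for these translates with $M'$ and the corresponding $\delta'$. The infimum of $|g|$ over a cube of side $\delta'$ is at most $(\delta')^{-\sum_j1/p_j}\|g\|_{\vec p}$. Taking $y=0$ therefore gives $|g(x)|\le C'\|g\|_{\vec p}$, with $C'$ independent of $x$. ∎

**Lemma 5.** *Let $\varphi,\psi$ be admissible. For each $M\ge0$ there is a continuous seminorm $\omega_M$ on $\mathcal S$ such that*
$$|\langle u,\psi_{\nu k}\rangle|\le\omega_M(u)\,2^{-M|\nu|}(1+|k|)^{-M}\qquad(u\in\mathcal Z).\tag{7}$$
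*If (2) holds, then every $u\in\mathcal Z$ satisfies*
$$u=\sum_{\nu,k}\langle u,\psi_{\nu k}\rangle\,\varphi_{\nu k},\tag{8}$$
*with absolute convergence in each Schwartz seminorm.*

*Proof.* Put $H_\nu(\xi)=\hat u(2^\nu\xi)\overline{\hat\psi(\xi)}$. This smooth function is supported in a fixed annulus inside $(-\pi,\pi)^n$. By Plancherel's theorem,
$$2^{-\nu n/2}\langle u,\psi_{\nu k}\rangle=(2\pi)^{-n}\int H_\nu(\xi)e^{ik\cdot\xi}\,d\xi.\tag{9}$$
The Schwartz function $\hat u$ vanishes to infinite order at $0$. So for all $\alpha$ and $L$, $|\partial^\alpha\hat u(\xi)|$ is at most a seminorm of $u$ times $\min(|\xi|,|\xi|^{-1})^L$. Consequently, for all $\alpha$ and $L$, $\|\partial^\alpha H_\nu\|_\infty$ is at most a seminorm of $u$ times $2^{-L|\nu|}$. Integration by parts in (9) gives (7).

Each Schwartz seminorm of $\varphi_{\nu k}$ grows at most like a power of $2^{|\nu|}(1+|k|)$. By (7), the series in (8) converges absolutely.

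To identify its sum, note that the numbers (9) are the Fourier coefficients of $H_\nu$:
$$H_\nu(\xi)=\sum_k2^{-\nu n/2}\langle u,\psi_{\nu k}\rangle e^{-ik\cdot\xi}\qquad(\xi\in(-\pi,\pi)^n).$$
Multiply by $\hat\varphi(\xi)$, which vanishes off this cube, and replace $\xi$ by $2^{-\nu}\xi$. This gives
$$\hat u(\xi)\,\overline{\hat\psi(2^{-\nu}\xi)}\,\hat\varphi(2^{-\nu}\xi)=\sum_k\langle u,\psi_{\nu k}\rangle\,\widehat{\varphi_{\nu k}}(\xi)\qquad(\xi\in\mathbb R^n).$$
Summing over $\nu$ and using the complex conjugate of (2) proves (8). ∎

## 5. Proof of the theorem

We use two simple remarks. First, a change of variables gives
$$\alpha_{\nu+j}*\beta_{\nu k}=(\alpha_j*\beta)_{\nu k}\qquad(\alpha,\beta\in\mathcal S).\tag{10}$$
Second, for admissible $\varphi$ the function $\sum_j|\hat\varphi(2^{-j}\xi)|^2$ is smooth and positive for $\xi\ne0$, because $2K_1<K^1$. Dividing $\hat\varphi$ by it gives the Fourier transform of an admissible function $\varphi^\circ$, and (2) holds with $\psi=\varphi^\circ$.

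Fix an integer $h$ so large that, for $|j|>h$, the support of $\hat\rho(2^{-j}\cdot)$ is disjoint from those of $\hat\varphi$ and $\hat\psi$.

**(a)** Let $f\in\dot F$ and $f_\nu=2^{\nu s}\rho_\nu*f$. Put $\tilde\rho(x)=\overline{\rho(-x)}$ and $\eta^j=(\rho^\circ)_j*\varphi\in\mathcal S$. Identity (2) for the pair $\rho,\rho^\circ$ gives $\varphi=\sum_{|j|\le h}\tilde\rho_j*\eta^j$. By (10),
$$\langle f,\varphi_{\nu k}\rangle=\sum_{|j|\le h}\langle\rho_{\nu+j}*f,\eta^j_{\nu k}\rangle.$$
After a change of variables this reads
$$2^{\nu(s+n/2)}\langle f,\varphi_{\nu k}\rangle=\sum_{|j|\le h}2^{-js}\int f_{\nu+j}\big(2^{-\nu}(k+y)\big)\,\overline{\eta^j(y)}\,dy.$$
The function $y\mapsto f_{\nu+j}(2^{-\nu}(k+y))$ lies in $L_{\vec p}$, and its Fourier transform is supported in $\{|\xi|\le2^h\pi\}$. By Lemma 4 with $M=N$, its modulus is at most $C(1+|y|)^N[f_{\nu+j}]^\delta_{\nu k}$, where $C$ and $\delta$ do not depend on $f,\nu,k,j$. Therefore
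$$2^{\nu(s+n/2)}|\langle f,\varphi_{\nu k}\rangle|\le C\sum_{|j|\le h}[f_{\nu+j}]^\delta_{\nu k}.$$
Apply Corollary 3 to $g_\nu=f_{\nu+j}$ for each $j$, and use (4). The result is $\|S_\varphi f\|_{\dot f}\le C\|f\|_{\dot F}$.

**(b)** Let $a\in\dot f$. Keeping one term in its quasi-norm gives
$$|a_{\nu k}|\le2^{\nu(\sum_j1/p_j-s-n/2)}\|a\|_{\dot f}.$$
By (7) with $M$ large, the series in (1) converges absolutely and is bounded by $C\|a\|_{\dot f}\,\omega_M(u)$. Thus $T_\psi a\in\mathcal Z'$.

Take $u=\overline{\rho_\mu(x-\cdot)}\in\mathcal Z$ in (1). By (10),
$$\rho_\mu*T_\psi a(x)=\sum_{\nu:\,|\nu-\mu|\le h}\ \sum_{l\in\mathbb Z^n}2^{\nu n/2}a_{\nu l}\,(\rho_{\mu-\nu}*\psi)(2^\nu x-l).$$
Only finitely many Schwartz functions $\rho_j*\psi$ occur here. So for $x\in Q_{\nu k}$ and $l=k+m$, the last factor has modulus at most $C(1+|m|)^{-N}$.

Put $g_\nu=2^{\nu(s+n/2)}\sum_la_{\nu l}\mathbf 1_{Q_{\nu l}}$. When $\delta=1$ we have $R_{\nu km}=Q_{\nu,k+m}$, and hence
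$$2^{\mu s}|\rho_\mu*T_\psi a|\le C\sum_{\nu:\,|\nu-\mu|\le h}\ \sum_k[g_\nu]^1_{\nu k}\mathbf 1_{Q_{\nu k}}.$$
The cubes of each generation are disjoint, so (4) and Corollary 3 give
$$\|T_\psi a\|_{\dot F}\le C\big\|\big([g_\nu]^1_{\nu k}\mathbf 1_{Q_{\nu k}}\big)_{\nu,k}\big\|\le C\|(g_\nu)_\nu\|=C\|a\|_{\dot f}.$$

**(c)** Apply $f\in\mathcal Z'$ to (8). For every $u\in\mathcal Z$ we obtain, with absolute convergence,
$$\langle f,u\rangle=\sum_{\nu,k}\langle f,\varphi_{\nu k}\rangle\langle\psi_{\nu k},u\rangle=\langle T_\psi S_\varphi f,u\rangle.$$

**(d)** Take any admissible $\psi$ satisfying (2), for example $\varphi^\circ$. By (a)–(c), an element $f\in\mathcal Z'$ belongs to $\dot F$ if and only if $S_\varphi f\in\dot f$, and
$$\|f\|_{\dot F}=\|T_\psi S_\varphi f\|_{\dot F}\le C\|S_\varphi f\|_{\dot f}\le C'\|f\|_{\dot F}.$$
The quantity $\|S_\varphi f\|_{\dot f}$ does not involve $\rho$, so all admissible $\rho$ give the same space with equivalent quasi-norms. Finally, since $T_\psi S_\varphi=I$, the operator $S_\varphi T_\psi$ is a bounded projection on $\dot f$ with range $S_\varphi(\dot F)$ and kernel $\ker T_\psi$. Thus
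$$\dot f=S_\varphi(\dot F)\oplus\ker T_\psi.\qquad∎$$
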